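\documentclass{llncs}
\usepackage{amsmath,amssymb}

\newcommand{\snm}{\textsc{SefeNoMap}}
\newenvironment{pf}[1][Proof]{\par\noindent{\bf #1:} }{\hspace*{\fill}$\Box$\par\vspace{2mm}}

\title{Every Two Planar Graphs Have a\\ SEFE with No Mapping}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}
\pagestyle{plain}
\maketitle

\begin{abstract}
We prove that any two planar graphs with $n$ vertices have a simultaneous embedding with
fixed edges and no mapping. This answers a question of Angelini, Evans, Frati, and
Gudmundsson. The best previous result for general planar graphs required one of the two
graphs to have at most $11n/21$ vertices. We also prove that any $r$ planar graphs with $n$
vertices have such an embedding if $r\le cn^{1/16}$, for a constant $c>0$, and that some
collections of $O(n\log n)$ planar $3$-trees have none.
\end{abstract}

\section{Introduction}\label{se:intro}

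A \emph{simultaneous embedding} of several planar graphs consists of one planar drawing of
each graph, all on a common point set. Bra{\ss} \emph{et al.}~\cite{brass} introduced the
notion in two forms. In the form \emph{with mapping}, the input says which vertices must
share a point. In the form \emph{with no mapping}, this correspondence can be chosen. The
embedding is \emph{geometric} if all edges are straight-line segments. It has \emph{fixed
edges}, and is called a {\sc Sefe}, if edges are Jordan arcs and any two edges joining the
same pair of points are drawn as the same arc. See~\cite{survey} for a survey.

Bra{\ss} \emph{et al.} asked whether two $n$-vertex planar graphs always have a geometric
simultaneous embedding with no mapping. Angelini, Evans, Frati, and Gudmundsson~\cite{aefg}
asked the same question for a {\sc Sefe} with no mapping, or \snm. They gave a positive
answer when one graph is a planar partial $3$-tree. For general planar graphs, they
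considered the largest $k\le n$ for which an $n$-vertex graph and a $k$-vertex graph always
have a \snm, the smaller graph using $k$ of the $n$ points. They obtained $k\ge n/2$ by
finding an induced outerplane subgraph of that size in every plane graph. Bose, Dujmovi\'c,
Houdrouge, Morin, and Odak~\cite{bose} raised the size of this subgraph, and hence the bound
on $k$, to $11n/21$. To our knowledge this is the best previous bound; see
also~\cite{delia}. Induced outerplane subgraphs cannot give more than $2n/3$~\cite{aefg}.

We settle the question by proving that $k=n$.

\begin{theorem}\label{th:main}
Any two $n$-vertex planar graphs $G_1$ and $G_2$ have a \snm. Moreover, the planar drawing
of $G_1$ and the plane embedding of $G_2$ can be prescribed arbitrarily.
\end{theorem}

Graphs of different orders are handled by adding isolated vertices to the smaller one.

We derive Theorem~\ref{th:main} from a statement about disks, which is better suited to
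induction. All graphs in this paper are simple, and a \emph{plane graph} is identified with
its drawing. A \emph{near-triangulation} is a plane graph whose outer face is bounded by a
cycle $C$ and whose internal faces are triangles. Its \emph{disk} is the closed region
bounded by $C$. A vertex is \emph{internal} if it is not on $C$. A \emph{chord} is an edge
that is not in $C$ but has both ends on $C$.

\begin{theorem}\label{th:disk}
Let $G_1$ and $G_2$ be near-triangulations with outer cycles $C_1$ and $C_2$, disks $D_1$
and $D_2$, and the same number of internal vertices. Let $h_0\colon C_2\to C_1$ be a
homeomorphism that maps $V(C_2)$ onto $V(C_1)$. Assume that there is no chord $uv$ of $G_2$
such that $h_0(u)h_0(v)$ is a chord of $G_1$. Then $h_0$ extends to a homeomorphism
$h\colon D_2\to D_1$ such that:
\begin{itemize}
\item[(1)] $h$ maps $V(G_2)$ onto $V(G_1)$; and
\item[(2)] if $uv$ is an edge of $G_2$ and $h(u)h(v)$ is an edge of $G_1$, then $h$ maps
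the arc of the former onto the arc of the latter.
\end{itemize}
\end{theorem}

\begin{pf}[Proof of Theorem~\ref{th:main}]
The case $n\le2$ is trivial. Otherwise, take the prescribed drawing of $G_1$ and any drawing
of $G_2$ with the prescribed embedding, and add edges until both are maximal plane graphs.
Their outer cycles are triangles, so there are no chords. Let $h_0$ map the outer triangle
of $G_2$ to that of $G_1$, sending vertices to vertices and preserving the clockwise
direction. Let $h$ be given by Theorem~\ref{th:disk}. By the Schoenflies theorem, $h$
extends to an orientation-preserving homeomorphism of the plane. Thus $h(G_2)$ is a planar
drawing with the same embedding as $G_2$. By~(1) it uses the same points as $G_1$, and
by~(2) every common edge has the same arc in both drawings. It remains to delete the added
edges.
\end{pf}

Frati, Hoffmann, and Kusters~\cite{fhk} proved that two planar graphs that have a {\sc Sefe}
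also have one in which the common edges are straight-line segments, every other edge has at
most six bends, and any two edges cross at most sixteen times. Hence any two $n$-vertex
planar graphs have a \snm\ of this kind.

Theorem~\ref{th:main} raises the question of how many graphs can be drawn together. The next
two theorems bound this number from below and from above by polynomials in $n$.

\begin{theorem}\label{th:many}
There is a constant $c>0$ such that, if $r\le cn^{1/16}$, then any $r$ planar graphs with
$n$ vertices have a \snm.
\end{theorem}

\begin{theorem}\label{th:negative}
For all sufficiently large $n$, there is a collection of at most
$(\frac12+o(1))\,n\log_2n$ planar $3$-trees with $n$ vertices that has no \snm.
\end{theorem}

The geometric analogue of Theorem~\ref{th:many} is false: Steiner~\cite{steiner} showed that
some collections of $(3+o(1))\log_2n$ planar graphs with $n$ vertices have no geometric
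simultaneous embedding with no mapping.

\section{Proof of Theorem~\ref{th:disk}}\label{se:disk}

We shrink the two disks together. Each step matches an internal vertex of $G_1$ with an
internal vertex of $G_2$ and brings the pair to the boundary. This may create chords. We
choose the pair so that no chord is created in both graphs; a chord of only one graph can
never be a common edge, so it can be discarded. An induction over disks with prescribed
boundary was used for $3$-trees in~\cite{aefg}, and peeling a triangulation one vertex at a
time is familiar from canonical orderings~\cite{fpp}.

The first lemma discards chords.

\begin{lemma}\label{le:flip}
Let $G$ be a near-triangulation with at least one internal vertex. There is a
near-triangulation with no chords that has the same vertices and outer cycle as $G$ and
contains, with the same arc, every edge of $G$ that is not a chord.
\end{lemma}

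\begin{pf}
Suppose that $G$ has a chord. The chords cut the disk into regions. Let $R$ be a region
containing an internal vertex, let $xy$ be a chord on its boundary, and let $xyz$ be the
face of $G$ in $R$ incident to $xy$. The vertex $z$ is internal, as otherwise this face
would be all of $R$. Let $xyw$ be the other face incident to $xy$. The chord $xy$ separates
$z$ from $w$ in the disk, so $z$ and $w$ are distinct and non-adjacent. Replace $xy$ with an
edge $zw$ drawn in the union of the two faces. The result is a near-triangulation with one
chord fewer, and we repeat.
\end{pf}

The second lemma finds the pair of vertices to be matched.

\begin{lemma}\label{le:fan}
Let $G_1$ and $G_2$ be near-triangulations, each with no chords and with at least one
internal vertex, whose outer cycles are both labeled $(t_1,\dots,t_k)$. There exist indices
$1\le p<q\le k$, an internal vertex $a$ of $G_1$, and an internal vertex $b$ of $G_2$ such
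that:
\begin{itemize}
\item[(a)] for $p\le j<q$, the triangle $at_jt_{j+1}$ bounds a face of $G_1$ and the
triangle $bt_jt_{j+1}$ bounds a face of $G_2$; and
\item[(b)] no $t_l$ with $l\notin[p,q]$ is adjacent both to $a$ in $G_1$ and to $b$ in
$G_2$.
\end{itemize}
\end{lemma}

\begin{pf}
For $1\le j<k$, let $a_j$ and $b_j$ be the third vertices of the internal faces incident to
$t_jt_{j+1}$ in $G_1$ and in $G_2$, respectively. These vertices are internal. Indeed, as
there are no chords, an internal face with all its vertices on the outer cycle would fill
the whole disk.

Let $p_j$ and $q_j$ be the smallest and the largest index $l$ such that $t_l$ is adjacent
both to $a_j$ in $G_1$ and to $b_j$ in $G_2$. Since $l=j$ and $l=j+1$ qualify, we have
$p_j\le j<q_j$. Choose $i$ so that $q_i-p_i$ is minimum, and set $p=p_i$, $q=q_i$, $a=a_i$,
and $b=b_i$. Property~(b) holds by definition.

To prove~(a), suppose that $a_j\ne a$ for some $j$ with $p\le j<q$. Let $R$ be the closed
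disk bounded by the cycle $(a,t_p,t_{p+1},\dots,t_q)$ of $G_1$. It contains the internal
face incident to $t_jt_{j+1}$. As $a_j$ is an internal vertex different from $a$, it lies in
the interior of $R$. So all its neighbors on the outer cycle are among $t_p,\dots,t_q$, and
$[p_j,q_j]\subseteq[p,q]$. By the choice of $i$, the two intervals are equal. In particular,
$a_j$ is adjacent to $t_p$ and $t_q$.

The path $(t_p,a_j,t_q)$ therefore cuts $R$ into two disks. The one bounded by
$(a_j,t_p,t_{p+1},\dots,t_q)$ does not contain $a$. However, since $p\le i<q$, it contains
the internal face incident to $t_it_{i+1}$, which has $a$ as a vertex. This contradiction
shows that $a_j=a$ for $p\le j<q$. The same argument in $G_2$ gives $b_j=b$.
\end{pf}

We now prove Theorem~\ref{th:disk} by induction on the number $m$ of internal vertices.
Label both outer cycles $(t_1,\dots,t_k)$ so that $h_0$ preserves the labels. For any
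extension $h$ of $h_0$ satisfying~(1), the hypothesis gives the following:
\begin{itemize}
\item[$(*)$] if $uv\in E(G_2)$ and $h(u)h(v)\in E(G_1)$, then neither edge is a chord.
\end{itemize}
Indeed, if one of the two edges were a chord, then so would be the other.

In the base case $m=0$, extend $h_0$ to the disks by the Schoenflies theorem. Condition~(1)
is clear. By~$(*)$, Condition~(2) concerns only edges of the outer cycles, for which it
holds.

In the inductive case $m\ge1$, apply Lemma~\ref{le:flip} to both graphs. By~$(*)$, a
homeomorphism that satisfies (1) and (2) for the new graphs also satisfies them for the
original ones. So we may assume that there are no chords. Let $p,q,a,b$ be given by
Lemma~\ref{le:fan}.

Let $\Phi_1$ be the \emph{fan} formed by the closed faces $at_jt_{j+1}$ with $p\le j<q$, and
let $\Phi_2$ be formed by the closed faces $bt_jt_{j+1}$. Extend $h_0$ by mapping $b$ to
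$a$, then each edge $bt_j$ with $p\le j\le q$ onto $at_j$, and then each face of $\Phi_2$
onto the corresponding face of $\Phi_1$. This defines, in particular, a homeomorphism
$h_0'\colon C_2'\to C_1'$ between the cycles
\[
C_2'=(t_1,\dots,t_p,b,t_q,\dots,t_k)
\quad\text{and}\quad
C_1'=(t_1,\dots,t_p,a,t_q,\dots,t_k).
\]

For $i=1,2$, let $D_i'$ be the closed disk bounded by $C_i'$, and let $G_i'$ consist of the
vertices and edges of $G_i$ contained in $D_i'$. This is a near-triangulation with $m-1$
internal vertices. Since $G_1$ has no chords, every chord of $G_1'$ has the form $at_l$ with
$l\notin[p,q]$. Likewise, every chord of $G_2'$ has the form $bt_l$ with $l\notin[p,q]$. By
Lemma~\ref{le:fan}(b), no chord of $G_2'$ corresponds to a chord of $G_1'$. By induction,
$h_0'$ extends to a homeomorphism $D_2'\to D_1'$ that satisfies (1) and (2) for $G_1'$ and
$G_2'$.

This map agrees with the map $\Phi_2\to\Phi_1$ on $\Phi_2\cap D_2'$, which is the path
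$(t_p,b,t_q)$. Together they form a homeomorphism $h\colon D_2\to D_1$ that extends $h_0$
and satisfies~(1). To check~(2), let $e_2=uv\in E(G_2)$ and $e_1=h(u)h(v)\in E(G_1)$. If one
of these edges belongs to its fan, then $h(e_2)=e_1$, because $h$ maps the edges of $\Phi_2$
bijectively onto those of $\Phi_1$ and the graphs are simple. Otherwise $e_1\in E(G_1')$ and
$e_2\in E(G_2')$, and $h(e_2)=e_1$ by induction. This proves Theorem~\ref{th:disk}.

Note that the flips and the choices of $a$ and $b$ depend only on the plane embeddings.
Hence the vertex correspondence in Theorem~\ref{th:main} can be computed in polynomial time.

\section{Proof of Theorem~\ref{th:many}}\label{se:many}

We may assume that $r\ge2$ and that $G_1,\dots,G_r$ are maximal planar graphs. We draw on
the unit sphere; a stereographic projection from a point on none of the drawings then gives
drawings in the plane. A \emph{geodesic} is the shortest arc between two non-antipodal
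points. Put
\[
\omega=110000\,r^3,\qquad M=601\,r\omega,\qquad
\Delta=\frac{n}{800\,r},\qquad d=\frac{n}{100\,r\omega}.
\]
Since $M=O(r^4)$, by choosing $c$ small we can make $n/M^4$ larger than any given constant.
In particular, we may assume $6\le d\le\Delta$ and $n-\omega-1\ge n/2$.

As is usual in graph packing (see, e.g.,~\cite{bkn}), we match the high-degree vertices of
each graph with low-degree vertices of the others. Shared edges cannot always be avoided,
but we confine them to a small point set $W$ and draw them as geodesics. Once a vertex has
been placed, we identify it with its point.

\begin{lemma}\label{le:core}
There exist disjoint point sets $W$ and $P$ with $|W|\le\omega$ and $|W|+|P|=n$, a set
$Q\subseteq W$, and, for each $i$, a bijective placement of $|W|$ vertices of $G_i$ on $W$,
such that:
\begin{itemize}
\item[(a)] every unplaced vertex has degree at most $\Delta$;
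\item[(b)] every point of $W\setminus Q$ has degree at most $d$ in each graph, and degree at
most $6$ in all the graphs except possibly one;
\item[(c)] every point of $Q$ has unplaced neighbors in at most one graph; and
\item[(d)] for every bijection from the unplaced vertices of $G_i$ to $P$, there is a planar
drawing of $G_i$ with the resulting vertex positions, in which every edge that has both ends
in $W$ and also belongs to another graph is a geodesic.
\end{itemize}
\end{lemma}

We first deduce Theorem~\ref{th:many} from Lemma~\ref{le:core}. We use the following form of
the lopsided Lov\'asz Local Lemma~\cite{es}. It follows from the negative dependency graph
for random injections of Lu and Sz\'ekely~\cite{ls}, who also applied it to packing, by
giving each event a weight of twice its probability.

\begin{quote}
Let $\pi$ be a uniformly random bijection between two finite sets. Consider a family of
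events, each prescribing the values of $\pi$ at some arguments. Call two events
\emph{related} if they involve a common argument or a common value. If, for each event, the
events related to it (itself included) have total probability at most $1/4$, then some
bijection avoids all the events.
\end{quote}

We complete the placements of $G_1,\dots,G_r$ one after the other, so that no edge with an
end in $P$ is shared. By~(c), this is automatic for edges between $Q$ and $P$. Let $H$ be
the union of $G_1,\dots,G_{i-1}$, viewed as a graph on $W\cup P$. Let $\pi$ be a random
bijection from the unplaced vertices of $G_i$ to $P$. We must avoid two types of events:
\begin{itemize}
\item[(I)] $\pi(z)=p$, where some $w\in W\setminus Q$ has $wz\in E(G_i)$ and $wp\in E(H)$;
\item[(II)] $\pi(z)=p$ and $\pi(z')=p'$, where $zz'\in E(G_i)$ and $pp'\in E(H)$.
\end{itemize}
By~(b), there are at most $\omega r\cdot6d=0.06\,n$ events of type~(I). Each has probability
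at most $2/n$, so their total probability is at most $0.12$.

By~(a), a given vertex $z$ is involved in at most $\Delta\cdot2|E(H)|\le6rn\Delta$ events of
type~(II), and a given point $p$ in at most $r\Delta\cdot2|E(G_i)|\le6rn\Delta$. Each has
probability at most $4/n^2$. So the events of type~(II) related to any given event have
total probability at most $4\cdot6rn\Delta\cdot4/n^2=0.12$.

Since $0.24<1/4$, a suitable $\pi$ exists. At the end, every shared edge has both ends in
$W$, and the drawings given by~(d) form a \snm.

It remains to prove Lemma~\ref{le:core}. We need two substructures of a maximal planar graph
embedded in the sphere. Let $N[x]$ denote the set consisting of $x$ and its neighbors.
\begin{itemize}
\item A \emph{spindle} consists of a path $(x_0,\dots,x_{M+1})$ and two further vertices $u$
and $u'$, the \emph{poles}, such that $ux_jx_{j+1}$ and $u'x_jx_{j+1}$ bound faces for
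$0\le j\le M$. Thus, for $1\le j\le M$, the neighbors of $x_j$ are exactly $u$, $u'$,
$x_{j-1}$, and $x_{j+1}$.
\item A \emph{flower} consists of a set $S$ of at most one vertex and of some vertices
outside $S$, the \emph{seeds}. Each seed $x$ has degree at most $6$ and satisfies
$S\subseteq N[x]$, and the \emph{petals} $N[x]\setminus S$ are pairwise disjoint. The vertex
of $S$, if any, is the \emph{hub}.
\end{itemize}
The proof of the next lemma begins with the sunflower argument of Erd\H{o}s and
Rado~\cite{er}.

\begin{lemma}\label{le:structure}
Each $G_i$ contains a spindle or a flower with $4M$ seeds.
\end{lemma}

\begin{pf}
Suppose that $G_i$ contains neither. Call a vertex \emph{small} if its degree is at most
$6$. The minimum degree is at least $3$ and the average degree is less than $6$, so at least
$n/4$ vertices are small. Take a maximal family of pairwise disjoint sets $N[x]$ with $x$
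small. Its union has fewer than $28M$ vertices and meets $N[x]$ for every small $x$. So some
vertex $u$ has $\Omega(n/M)$ small neighbors. Repeating the argument with the sets
$N[x]\setminus\{u\}$, where $x$ is a small neighbor of $u$, we find $u'\ne u$ such that $u$
and $u'$ have $\Omega(n/M^2)$ common neighbors. As $n/M^4$ is large, they have at least
$25M(M+1)$ common neighbors.

The paths of length two between $u$ and $u'$ cut the sphere into a cyclic sequence of
quadrilaterals. Call a quadrilateral \emph{plain} if its interior contains neither a vertex
nor the edge $uu'$. A plain quadrilateral consists of two faces $uxx'$ and $u'xx'$, so $M+1$
consecutive plain quadrilaterals would give a spindle. Hence at least $25M$ quadrilaterals
are not plain, and at least $24M$ have a vertex in their interior. Choose $12M$ of the
latter, no two of them consecutive.

Each chosen quadrilateral has a small vertex in its interior. Indeed, if it has $m$ interior
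vertices, then it has $3m+1$ interior edges. At least two of these have an end on its
boundary, so the degrees of the interior vertices sum to at most $6m$. Pick one such vertex
$x$ in each chosen quadrilateral. None of them is adjacent to both $u$ and $u'$, and the
sets $N[x]\setminus\{u,u'\}$ are pairwise disjoint. So $4M$ of them have the same neighbors
in $\{u,u'\}$ and are the seeds of a flower, a contradiction.
\end{pf}

\begin{pf}[Proof of Lemma~\ref{le:core}]
Fix a spindle or a flower in each $G_i$ by Lemma~\ref{le:structure}, and call $G_i$ a
\emph{spindle graph} or a \emph{flower graph} accordingly. In a flower, keep $M$ seeds of
equal degree, and then discard those whose petal has a vertex of degree larger than $d$.
There are fewer than $6n/d=600r\omega$ such vertices, so at least $\omega$ seeds remain.

Let $U_i$ consist of the vertices of $G_i$ of degree larger than $\Delta$, together with the
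poles or the hub. Then $|U_i|\le4802r$. The set $U_i$ meets no remaining petal of a flower
and contains none of the vertices $x_1,\dots,x_M$ of a spindle.

\medskip\noindent{\bf The points.}
Fix a point $o$. Place $U_1,\dots,U_r$ on disjoint point sets $Q_1,\dots,Q_r$, and let $Q$
be their union. If $G_i$ is a spindle graph, we require that its poles be antipodal and that
the other points of $Q_i$ lie on the meridian from pole to pole through $o$. Subject to
these requirements, the points are chosen generically. For a spindle graph $G_i$, let
$\theta_i\in[0,2\pi)$ be the longitude about its poles, with $\theta_i(o)=0$. By genericity,
the points of $Q\setminus Q_i$ have distinct nonzero longitudes $\theta_i$. Also, the
geodesics from any hub to the other points of $Q\cup\{o\}$ are defined and have distinct
directions.

We add two kinds of points. All the directions below are chosen first, generically, and then
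$\varepsilon>0$ is chosen sufficiently small.
\begin{itemize}
\item For each flower graph $G_i$ and each $q\in Q\setminus Q_i$, add a set $Y_{i,q}$ of
points at distance $\varepsilon$ from $q$. Its size is one less than the size of a petal of
$G_i$, hence at most $6$. Put $Y_i=\bigcup_qY_{i,q}$, put $Y_i=\emptyset$ for spindle
graphs, and let $Y=\bigcup_iY_i$.
\item For each $p\in Q\cup Y$, add two \emph{guards} at distance $\varepsilon^2$ from $p$,
in opposite directions.
\end{itemize}
Let $W$ consist of $Q$, $Y$, and the guards. Then $|W|\le3(1+6r)\cdot4802r^2\le\omega$. For
$q\in Q$, the \emph{cluster} $K(q)$ consists of $q$, all the sets $Y_{i,q}$, and the guards
of all these points. Let $P$ be a set of $n-|W|$ points sufficiently close to $o$.

For each $i$, we now place vertices of $G_i$ on $W\setminus Q_i$, and we define a subgraph
$F_i$ of $G_i$ to be drawn with geodesics.

\medskip\noindent{\bf Spindle graphs.}
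Let $R_i$ be the union of the clusters of the points of $Q_i$ other than the poles. Let
$L_i$ consist of the points of $W\setminus R_i$ other than the poles of $G_i$, ordered by
increasing $\theta_i$. For small $\varepsilon$ the following hold.
\begin{itemize}
\item[(S1)] The points of $L_i$ have distinct longitudes, and each point of
$L_i\cap(Q\cup Y)$ is immediately preceded and followed by its two guards.
\item[(S2)] Consecutive longitudes in $L_i$ differ by less than $\pi$.
\item[(S3)] Among the open lunes cut out by the meridians through $L_i$, the one containing
$o$ also contains $R_i$ and $P$.
\end{itemize}
For~(S1), observe that the longitudes of two points of $L_i\cap(Q\cup Y)$ differ by
$\Omega(\varepsilon)$, and by $\Omega(1)$ if one of them is in the cluster of a pole of
$G_i$. The guards of such a point lie on opposite sides of its meridian. Their longitudes
differ from its own by $O(\varepsilon)$ in the clusters of the two poles, and by
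$O(\varepsilon^2)$ elsewhere. Finally, the guards of the two poles have fixed generic
longitudes $\alpha,\alpha+\pi,\beta,\beta+\pi$. These four longitudes also give~(S2).
Property~(S3) holds because, as $\varepsilon\to0$, the longitudes in $R_i$ tend to $0$
modulo $2\pi$, while those in $L_i$ have nonzero limits.

Let $\ell=|L_i|$. Place $x_2,\dots,x_{\ell+1}$ on $L_i$, in this order. Place
$x_{\ell+3},x_{\ell+5},\dots$ on $R_i\setminus Q_i$. The largest index used is at most
$2\omega+1<M$. Let $F_i$ consist of the path $(x_2,\dots,x_{\ell+1})$ and all the edges from
this path to the poles. By (S1) and (S2), each edge of the path stays in the lune between
its ends, so the geodesic drawing of $F_i$ is planar. Its faces are the triangles
$ux_jx_{j+1}$ and $u'x_jx_{j+1}$ with $2\le j\le\ell$, which are also faces of $G_i$, and
one lune $f_i$. By~(S3), $f_i$ contains all the points of $W\cup P$ that are not vertices of
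$F_i$.

\medskip\noindent{\bf Flower graphs.}
Let $F_i$ have the edges $qy$ with $q\in Q\setminus Q_i$ and $y\in Y_{i,q}$. If there is a
hub $u$, add the edges from $u$ to all the points of $Q\setminus Q_i$ and of
$K(u)\setminus\{u\}$. Then $F_i$ is a forest. The edges $qy$ have length $\varepsilon$, and
the edges at each vertex have distinct directions. So, by genericity and for small
$\varepsilon$, the geodesic drawing of $F_i$ is planar and avoids $P$ and the other points
of $W$. Let $f_i$ be its only face.

Place distinct seeds on the points of $W\setminus(Q_i\cup Y_i)$. If there is a hub, do this
so that its edges in $F_i$ have the same cyclic order as in the embedding of $G_i$. For the
seed placed on $q\in Q\setminus Q_i$, place the rest of its petal on $Y_{i,q}$, so that the
cyclic order at $q$ also agrees with the embedding of $G_i$. Now $F_i$ is a subforest of
$G_i$, drawn with the rotation system that it inherits from $G_i$.

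\medskip\noindent{\bf Properties (a)--(d).}
Property~(a) holds because all of $U_i$ has been placed. Property~(b) holds because a point
of $W\setminus Q$ has degree at most $6$ in $G_i$ unless it is in $Y_i$, in which case it
has degree at most $d$. Next, the construction gives, for every $i$:
\begin{itemize}
\item[(P1)] all the neighbors in $G_i$ of a point $q\in Q\setminus Q_i$ are placed in
$Q_i\cup K(q)$;
\item[(P2)] every edge of $G_i$ with both ends in $Q\cup Y$ has an end in $Q_i\cup Y_i$.
\end{itemize}
For a spindle graph, these follow from~(S1) and from the fact that the only placed neighbors
of a point of $R_i\setminus Q_i$ are the poles. For a flower graph, they follow from the
placement of the petals and from the fact that no two seeds are adjacent. Property~(P1)
implies~(c).

We claim that an edge $e$ of $G_i$ with both ends in $W$ and not in $F_i$ belongs to no
$G_j$ with $j\ne i$. If both its ends are in $Q_i\cup Y_i$, this follows from~(P2) for
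$G_j$. Otherwise, $e$ has an end $w\notin Q_i\cup Y_i$. In a spindle graph, $e\notin F_i$
forces $w\in R_i\setminus Q_i$, and the other end of $e$ is a pole. In a flower graph, $w$
is a seed, and $e\notin F_i$ forces the other end to be the hub. In both cases $e=uw$ with
$u\in Q_i$ and $w\notin Q\cup K(u)$. The claim follows from~(P1) for $G_j$ and the point $u$.

To prove~(d), it now suffices to extend the geodesic drawing of $F_i$ to $G_i$. There is a
homeomorphism of the sphere that takes $F_i$, as it lies in the embedding of $G_i$, to its
geodesic drawing. For a spindle graph it is built face by face. For a flower graph it exists
because the two drawings of the forest have the same rotation system. After applying it, the
remaining vertices of $G_i$ lie in $f_i$, and so do their required positions. Since $f_i$ is
open and connected, a homeomorphism that is the identity outside $f_i$ moves these finitely
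many vertices to their positions. This proves~(d).
\end{pf}

\section{Proof of Theorem~\ref{th:negative}}\label{se:negative}

We adapt a counting argument for straight-line drawings, due to Cardinal, Hoffmann, and
Kusters~\cite{chk} and developed by Steiner~\cite{steiner}. What is new is a substitute for
the order type of the point set, which carries no information when edges are arbitrary arcs.

Let $\mathcal T_n$ be the family of labeled planar $3$-trees on $v_1,\dots,v_n$ obtained as
follows~\cite{chk}. Start from the complete graph on $v_1,\dots,v_4$ and, for
$j=4,\dots,n-1$, join $v_{j+1}$ to the vertices of one of the $2j-4$ facial triangles of the
current graph. These graphs are $3$-connected, so their facial triangles do not depend on
the drawing. We have $|\mathcal T_n|=2^{n-4}(n-3)!$.

Consider a \snm\ $\Gamma_1,\dots,\Gamma_r$ of $T_1,\dots,T_r\in\mathcal T_n$ on points
$p_1,\dots,p_n$ in the plane. Let $\pi_i\colon\{v_1,\dots,v_n\}\to\{1,\dots,n\}$ record the
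placement of $T_i$, and let $U$ be the union of the placed graphs, viewed as a graph on
$\{1,\dots,n\}$. Each edge of $U$ has a well-defined arc. For each $s$, choose a point
$p_s^*$ on no arc, so close to $p_s$ that in every $\Gamma_i$ it lies in a face incident to
$p_s$.

For an element $z$ of the cycle space of $U$ over $\mathbb F_2$, let
$\lambda(z)\in\mathbb F_2^n$ have as its $s$-th coordinate the winding number of $z$ around
$p_s^*$, modulo $2$. The map $\lambda$ is linear. If $t$ is a triangle of some $\Gamma_i$
and $p_s$ is not one of its vertices, then $\lambda(t)_s=1$ exactly when $p_s$ is inside
$t$. Let $Z$ be the span of the boundaries of all the internal faces of
$\Gamma_1,\dots,\Gamma_r$. It contains every cycle of every $\Gamma_i$. We call the pair
$(Z,\lambda|_Z)$ the \emph{signature} of the \snm.

\begin{lemma}\label{le:signatures}
There are at most $(8n)^{n^2/2}$ signatures, regardless of $r$.
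\end{lemma}

\begin{pf}
Choose a basis of $Z$ among the boundaries of internal faces. It has at most $b=\binom n2$
elements. For a triangle $t$ in this basis, $\lambda(t)$ vanishes outside the three
coordinates indexed by the vertices of $t$. So the signature is determined by a set of at
most $b$ items, each consisting of a triple of indices and three bits. The number of such
sets is at most $\bigl(8e\binom n3/b\bigr)^b\le(8n)^{n^2/2}$.
\end{pf}

\begin{lemma}\label{le:decode}
The signature and the bijection $\pi_i$ determine $T_i$.
\end{lemma}

\begin{pf}
Suppose that the subgraph $T$ of $T_i$ induced by $v_1,\dots,v_j$ is known, as it is for
$j=4$. In $\Gamma_i$, the vertex $v_{j+1}$ lies in a face of $T$, and its three neighbors in
$T$ are the vertices of that face. A facial triangle $t$ of $T$ bounds this face if and only
if it separates $v_{j+1}$ from the vertices of $T$ not on $t$; there is at least one such
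vertex, as $j\ge4$. Since $\pi_i(t)\in Z$, this condition can be read from the signature.
Hence the subgraph induced by $v_1,\dots,v_{j+1}$ is determined.
\end{pf}

By Lemmas~\ref{le:signatures} and~\ref{le:decode}, at most $(8n)^{n^2/2}(n!)^r$ sequences in
$\mathcal T_n^{\,r}$ have a \snm. Since $|\mathcal T_n|/n!\ge2^{n-4}/n^3$, some sequence has
none as soon as
\[
r\,(n-4-3\log_2n)>\frac{n^2}{2}\,(3+\log_2n).
\]
For large $n$, the smallest such $r$ is $(\frac12+o(1))\,n\log_2n$. Removing repeated graphs
from the sequence gives the collection in Theorem~\ref{th:negative}.

\section{Conclusions}\label{se:conclusions}

We have shown that two planar graphs of the same order always have a \snm, so the parameter
introduced in~\cite{aefg} takes its largest possible value, $k=n$. The proof does not use
induced outerplane subgraphs, and it does not improve the bounds on their size.

Let $r(n)$ be the largest $r$ such that any $r$ planar graphs with $n$ vertices have a \snm.
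We proved that $r(n)\ge2$ for all $n$, that $r(n)=\Omega(n^{1/16})$, and that
$r(n)=O(n\log n)$. We did not try to optimize the exponent $1/16$. Is $r(n)$ linear in $n$?

We also do not know whether $r(n)\ge3$ for every $n$. The analogue of Theorem~\ref{th:disk}
for three graphs is false. For $i=1,2,3$, let $G_i$ have outer triangle $t_1t_2t_3$, a
vertex $a_i$ adjacent to these three vertices, and a vertex $b_i$ inserted in the face
$a_it_it_{i+1}$ and joined to its vertices, with indices modulo $3$. If the outer triangles
are identified according to their labels, then two vertices $a_i$ and $a_j$ share one of the
two internal points. The graphs $G_i$ and $G_j$ then share a $K_4$, and the other internal
point would have to lie in two different faces of it.

Finally, the geometric question of Bra{\ss} \emph{et al.}~\cite{brass} is not resolved here.
Our induction discards chords that belong to only one graph, whereas in a straight-line
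drawing such chords still constrain the positions of the remaining vertices.

\end{document}
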